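\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}

\title{The phase transition in the generalized triadic process\\ and its running time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge 3$ and $c>0$ be constants. In the $r$-generalized triadic process on $n$ vertices, $r-2$ vertices start out adjacent to all others, and every set of $r-2$ common neighbours of a pair gives that pair one chance, of probability $cn^{-1/2}$, to become an edge. By counting the derivations of an edge, we show that the process has a sharp threshold for reaching the complete graph, at
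\[
c_r=\max_{x>0}\frac{x}{L_{r-2}(-x^2)},
\]
where $L_k$ is the $k$th Laguerre polynomial. This settles a conjecture of Tian and Yang: the order $n^{-1/2}$ that they predicted is correct, but their constant is incorrect for every $r\ge4$. The proof also gives the final size below the threshold, and the number of rounds above it up to an additive constant.
\end{abstract}

\section{Introduction}

\emph{Closure processes on graphs} go back to the work of Bollob\'as \cite{Bol} on weak saturation, in which an edge is added whenever it completes a copy of a fixed graph $H$. Balogh, Bollob\'as and Morris \cite{BBM} started this process from $G(n,p)$ and asked for which $p$ it ends with the complete graph. The sharp threshold is now known when $H$ is a clique (see \cite{BKKP} and its references), and the exponent of the threshold has been characterized for every $H$ \cite{KMN}.

Randomness can also enter in a second way: the initial graph is fixed, and the admissible steps are random. The basic example is the \emph{triadic process} of Kor\'andi, Peled and Sudakov \cite{KPS}. It starts from a spanning star, and each path of length two is closed into a triangle with probability $p$. They used the differential equation method to locate its sharp threshold at $\frac12n^{-1/2}$, and deduced a bound for the simple connectivity of random $2$-complexes. Morrison and Noel \cite{MN} extended the method to a large class of hypergraph bootstrap processes. Lubetzky and Peled \cite{LP} found the threshold for stacked triangulations in higher dimensions.

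Tian and Yang \cite{TY1,TY2} considered the version in which a pair needs $r-2$ common neighbours instead of one. They proved in \cite{TY2} that for $r\ge4$ this process reaches the complete graph when $p\ge C\sqrt{\log n/n}$. They conjectured \cite[Conjecture 4.1]{TY2} that it has a sharp threshold at $\hat c_r n^{-1/2}$, where
\begin{equation}\label{conj}
\hat c_r=\frac12\,\bigl((r-2)!\bigr)^{\frac1{2r-4}}\Bigl(\frac{2r-5}{r-2}\Bigr)^{\frac{2r-5}{2r-4}}.
\end{equation}
As they point out, the theorem of \cite{MN} does not apply to this process. The obstacle they identify to the method of \cite{KPS} is that the evolution depends nonlinearly on the codegrees, and at $p=\Theta(n^{-1/2})$ the codegrees are not concentrated.

A natural guess is that the codegrees are asymptotically Poisson, and that only their binomial moments matter. These moments count small subgraphs. One may therefore hope to replace the tracking of the process by an enumeration of the ways in which a single edge can be derived.

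In this paper we carry out this plan and determine the sharp threshold for every $r$. Several of our tools have precedents. Witness graphs, and the reduction to witnesses of logarithmic size, come from \cite{BBM}, following Aizenman and Lebowitz \cite{AL}. Sharp constants were obtained by counting tree-like witnesses in \cite{LP,BKKP}. A final phase in which codegrees grow doubly exponentially appears in \cite{KPS,TY2}. What we add is a bound on the witnesses of this process that are not trees, and a version of the final phase that can start from constant codegrees.

\section{Results}

Throughout, $k=r-2\ge1$. The following is the process of \cite{TY2}.

\begin{definition}
The \emph{$r$-generalized triadic process} starts from the graph on $n$ vertices in which $k$ vertices, the \emph{hubs}, are adjacent to all other vertices, and there are no further edges. For each missing pair $e$ and each $k$-set $Z$ disjoint from $e$ there is an independent trial with success probability $p$. In each round we add every pair $e$ that has a successful trial $(e,Z)$ in which $Z$ consists of common neighbours of the ends of $e$. The process \emph{propagates} if it reaches the complete graph.
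\end{definition}

It is convenient to remove the hubs and work in a more general model. A \emph{book} on $[n]$ is a pair $(e,P)$, where the \emph{spine} $e$ is a pair of vertices and $P$ is a set of at most $k$ other vertices, the \emph{pages}. Its \emph{sides} are the $2|P|$ pairs joining a page to an end of the spine.

\begin{definition}
Fix $b_0,\dots,b_k\ge0$ with $b_0,b_k>0$. In the \emph{book process}, each book with $i$ pages is \emph{open} independently with probability $p_i=(b_i+o(1))n^{-1/2}$. The graph $G_0$ is empty. The graph $G_{t+1}$ is obtained from $G_t$ by adding the spine of every open book whose sides all lie in $G_t$. The final graph is $G_\infty$. Put
\[
\Phi(x)=\sum_{i=0}^k b_i\,\frac{x^{2i}}{i!}.
\]
The process is \emph{subcritical} if $\Phi(x)<x$ for some $x>0$, and \emph{supercritical} if $\Phi(x)>x$ for all $x>0$.
\end{definition}

A set of $i$ non-hub vertices can be completed to a $k$-set by hubs in $\binom ki$ ways. On its $n-k$ non-hub vertices, the $r$-generalized triadic process is therefore the book process with $p_i=1-(1-p)^{\binom ki}$. For $p=cn^{-1/2}$ this gives
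\begin{equation}\label{lag}
\Phi(x)=c\sum_{i=0}^k\binom ki\frac{x^{2i}}{i!}=c\,L_k(-x^2).
\end{equation}

Our main theorem is as follows.

\begin{theorem}\label{main}
With high probability, a supercritical book process propagates and a subcritical one does not. In particular, let $r\ge3$ and $\varepsilon>0$ be fixed, and put
\[
c_r=\max_{x>0}\frac{x}{L_{r-2}(-x^2)}.
\]
Then the probability that the $r$-generalized triadic process propagates tends to $1$ if $p\ge(1+\varepsilon)c_rn^{-1/2}$, and to $0$ if $p\le(1-\varepsilon)c_rn^{-1/2}$.
\end{theorem}

For $r=3$ we recover the value $c_3=\frac12$ of \cite{KPS}. The next two values are
\[
c_4=\frac{\sqrt{10}-1}{4}\sqrt{\frac{\sqrt{10}-2}{3}}\approx0.336,\qquad c_5\approx0.271,
\]
whereas (\ref{conj}) gives $\hat c_4\approx0.806$ and $\hat c_5\approx1.032$. Since $L_k(-x^2)\ge1+kx^2$, for every $r\ge4$ we have
\[
c_r\le\frac1{2\sqrt{r-2}}<\frac12<\hat c_r .
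\]
Thus the conjectured constant is always too large. The lower bound $\frac12n^{-1/2}$ stated in \cite[Corollary 1.5]{TY2} also fails for the process as defined. The reason is that one non-hub common neighbour already supplies $r-2$ trials.

The estimates in \cite{TY2} use only sets $Z$ that consist entirely of hubs or contain none, and one might take this restriction as part of the model. For $k\ge2$ it gives the book process with $\Phi(x)=c(1+x^{2k}/k!)$. By Theorem~\ref{main}, its threshold constant is
\[
\Bigl(1-\frac1{2k}\Bigr)\Bigl(\frac{k!}{2k-1}\Bigr)^{1/(2k)}=k^{-1/(2k)}\,\hat c_r .
\]
So (\ref{conj}) is incorrect under this reading too.

The proof also describes the process on the two sides of the threshold.

\begin{theorem}\label{sub}
In a subcritical book process, let $x_*$ be the smallest positive solution of $\Phi(x)=x$. With high probability the process stops within $O(\log n)$ rounds, and $G_\infty$ has $(x_*/2+o(1))n^{3/2}$ edges.
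\end{theorem}

Above the threshold the process is much faster.

\begin{theorem}\label{super}
In a supercritical book process, with high probability the first $t$ for which $G_t$ is complete satisfies
\[
t=\frac{\log\log n}{\log(2k)}+O(1).
\]
\end{theorem}

\section{Notation and useful results}

Logarithms are natural, and ``w.h.p.'' means with probability $1-o(1)$. Implicit constants may depend on $k$, on the $b_i$ and on other fixed parameters. The number of edges of a graph $F$ is $e(F)$. The \emph{codegree} of a pair is its number of common neighbours, and $\Po(\mu)$ is a Poisson variable of mean $\mu$.

We use three standard facts, all of which can be found in \cite{JLR}.
\begin{itemize}
\item \emph{Chernoff bounds.} If $X$ is binomial and $0<\varepsilon<1$, then $\Pr[X\le(1-\varepsilon)\E X]\le e^{-\varepsilon^2\E X/2}$. If $\mu\ge\E X$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$.
\item \emph{Harris' inequality.} Increasing events in a product space are positively correlated.
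\item \emph{The method of moments.} If the joint factorial moments of two counting variables converge to those of two independent Poisson variables, then so does their joint distribution.
\end{itemize}

Define $x_0=0$ and $x_{t+1}=\Phi(x_t)$. This sequence increases to $x_*$ in the subcritical case, and to infinity in the supercritical case.

\begin{definition}
A \emph{pattern} is a finite ordered rooted tree in which the children of each node are grouped into $i$ consecutive pairs, for some $0\le i\le k$. We call $i$ the \emph{type} of the node. The \emph{size} of a pattern is its total number of pairs. Its \emph{depth} is the largest number of nodes on a path starting at the root. Given $\beta_0,\dots,\beta_k\ge0$, its \emph{weight} is the product of $\beta_i/i!$ over all nodes, where $i$ is the type of the node.
\end{definition}

Let $Y(s)$ be the sum of $\text{weight}\cdot s^{\text{size}}$ over all patterns, and let $Y_t(s)$ be the same sum over patterns of depth at most $t$. Write $\Psi(x)=\sum_i\beta_ix^{2i}/i!$. Decomposing at the root gives $Y_0=0$ and $Y_{t+1}(s)=\Psi(\sqrt s\,Y_t(s))$. By induction on $t$, for $s,y>0$,
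\begin{equation}\label{Y}
\Psi(\sqrt s\,y)\le y\quad\Longrightarrow\quad Y(s)\le y .
\end{equation}
If $\beta_i=b_i$ for all $i$, then $Y_t(1)=x_t$.

\section{The Witness Lemma}

Our analysis rests on the fact that a derivation differs from a tree only near a few edges, each of which costs a factor of $n^{-1/2}$.

\begin{definition}
Let $F$ be a graph on a subset of $[n]$, without isolated vertices. A \emph{witness} for $F$ is a graph $W\supseteq F$ without isolated vertices, together with a book $(f,P(f))$ for each edge $f$ of $W$, such that:
\begin{enumerate}
\item the sides of all these books are edges of $W$;
\item the relation ``$f'$ is a side of the book of $f$'' has no directed cycle;
\item every edge of $W$ can be reached from an edge of $F$ by passing to sides zero or more times.
\end{enumerate}
The witness is \emph{open} if all its books are open.
\end{definition}

For $f\in G_\infty$, let $\tau(f)$ be the round in which $f$ is added. Choose one open book with spine $f$ and sides in $G_{\tau(f)-1}$. These choices give every $F\subseteq G_\infty$ an open witness $W(F)$, which we call \emph{canonical}. If $\tau(f)=1$, the chosen book has no pages. Otherwise one of its sides was added in round $\tau(f)-1$. Hence
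\begin{equation}\label{size}
\tau(f)\le e(W(f))\le 1+2k+\dots+(2k)^{\tau(f)-1}<(2k)^{\tau(f)} .
\end{equation}

We explore a witness as follows. At first the edges of $F$ are \emph{reached} and its vertices are \emph{seen}. At each step we process the lexicographically first edge $f$ that is reached but not yet processed. Let $D(f)\subseteq P(f)$ be the set of its pages that have not been seen. We then mark all its pages as seen and all its sides as reached.

For $z\in D(f)$, the ends of $f$ are the \emph{parents} of $z$, and both were seen before $z$. The two edges from $z$ to its parents are \emph{tree edges}, and the triangle $f\cup\{z\}$ is \emph{regular}. An edge that is neither a tree edge nor an edge of $F$ is \emph{extra}. If $W$ has $v$ vertices outside $F$ and $h$ extra edges, then
\begin{equation}\label{edges}
e(W)=e(F)+2v+h .
\end{equation}

\begin{lemma}[The Witness Lemma]\label{wit}
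Let $F$ be triangle-free. In a witness for $F$ with $h$ extra edges, at most $(9+e(F))h$ edges $f$ have $P(f)\ne D(f)$.
\end{lemma}

\begin{proof}
Let $w\in P(f)\setminus D(f)$. We first show that the triangle $f\cup\{w\}$ is not regular. Suppose it equals $f'\cup\{z\}$ with $z\in D(f')$. Then $f'\ne f$, because $w\notin D(f)$. So each of $f$ and $f'$ is a side of the book of the other, which contradicts condition 2.

Next consider a non-regular triangle that contains a tree edge. Among its vertices that have a parent in the triangle, let $z$ be the one seen last. Call that parent $a$ and the third vertex $b$. The edge $zb$ is not in $F$, since $z$ is not a vertex of $F$. The vertex $b$ is not a parent of $z$, since the triangle is not regular. Nor is $z$ a parent of $b$, by the choice of $z$. So $zb$ is extra.

Such a triangle is thus determined by an extra edge, one of its ends, and a parent of that end. There are at most $4h$ such triangles, and together they contain at most $8h$ tree edges.

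If $h\ge1$, it follows that at most $8h+h+e(F)\le(9+e(F))h$ edges have $P(f)\neq D(f)$. If $h=0$, a non-regular triangle contains neither a tree edge nor an extra edge. It therefore lies in $F$, which is impossible.
\end{proof}

\subsection{Comments on the Witness Lemma}

The sets $D(f)$ arrange the edges of $W$ in a forest. Its roots are the edges of $F$ and the extra edges. The children of $f$ are the tree edges that join $D(f)$ to $f$, one pair for each vertex of $D(f)$. Once each $D(f)$ is ordered, every tree in the forest becomes a pattern; within a pair, we put first the edge to the smaller end of $f$.

A page in $P(f)\setminus D(f)$ may use only edges that are already present, so it need not lower the probability of the witness. The lemma says that such pages occur at $O(h)$ edges, however large the witness is. This is what keeps the exponential growth rate of the count equal to that of the patterns.

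\subsection{A counting result}

Fix \emph{positive} constants $\beta_i$ with $p_i\le\beta_in^{-1/2}$, and use them to define $\Psi$ and $Y$. We write $[s^v]$ for the coefficient of $s^v$.

\begin{lemma}\label{count}
There is a constant $C=C(k,\beta_0,\dots,\beta_k)$ with the following property. Fix a pair $e$, and let $m=2v+h+1$. Let $\omega(v,h)$ be the expected number of open witnesses for $e$ with $v$ vertices outside $e$ and $h$ extra edges. Then
\[
\omega(v,h)\le n^{-1/2}\,\bigl(m^Cn^{-1/2}\bigr)^{h}\,[s^v]\,Y(s)^{h+1}.
\]
\end{lemma}

\begin{proof}
Such a witness has $m$ edges and at most $2m$ vertices. Order each set $D(f)$, and record the following data.
\begin{enumerate}
\item The $h+1$ patterns rooted at $e$ and at the extra edges, the latter taken in lexicographic order. Their total size is $v$.
\item The vertex corresponding to each pair of children. There are at most $n^v$ choices.
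\item The ends of the extra edges. There are at most $(2m)^{2h}$ choices.
\item A list of $10h$ edges $f$, with repetitions allowed, together with their sets $P(f)$. The list includes every $f$ with $P(f)\ne D(f)$, which is possible by Lemma~\ref{wit}. There are at most $(m(2m+1)^k)^{10h}$ choices.
\end{enumerate}
These data determine the witness. Each witness has at least $\prod_f|D(f)|!$ different records.

The $m$ books of the witness have different spines, so they are open independently. With $R=\max_{i,j}\beta_i/\beta_j$, they are all open with probability at most
\[
n^{-m/2}\prod_f\beta_{|P(f)|}\le n^{-m/2}R^{10h}\prod_f\beta_{|D(f)|}.
\]
Divide this bound by $\prod_f|D(f)|!$ and sum over all records. The patterns contribute $[s^v]Y(s)^{h+1}$, and the powers of $n$ give $n^{v-m/2}=n^{-(h+1)/2}$. The remaining factors are at most $m^{Ch}$, since $m\ge2$ whenever $h\ge1$.
\end{proof}

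In particular, suppose that $s$ and $y$ are constants with $Y(s)\le y$. Then for large $n$, uniformly over $m=O(\log n)$,
\begin{equation}\label{omega}
\omega(v,h)\le y\,n^{-1/2}s^{-v}n^{-h/4}.
\end{equation}

\section{The proof outline}

If a graph behaves like $G(n,xn^{-1/2})$, then the codegree of a pair is approximately $\Po(x^2)$. The pair is then the spine of about $x^{2i}/i!$ books with $i$ pages whose sides are all present. So one round should replace $x$ by $\Phi(x)$. The proof makes this precise in three steps.
\begin{itemize}
\item Proposition~\ref{local} and Corollary~\ref{cor} justify the recursion for any fixed number of rounds.
\item Lemma~\ref{small} shows that a subcritical process has no large canonical witnesses. This controls all the later rounds at once.
\item Lemma~\ref{boost} is used in the supercritical case, once most codegrees exceed a large constant. From then on each round raises the typical codegree to roughly its $2k$th power.
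\end{itemize}

\section{The key lemmas}

\begin{proposition}\label{local}
For every fixed $t\ge1$ and every fixed triangle-free graph $F$,
\[
\Pr[F\subseteq G_t]=(1+o(1))\bigl(x_tn^{-1/2}\bigr)^{e(F)}.
\]
\end{proposition}

\begin{proof}
If $F\subseteq G_t$, then by (\ref{size}) the canonical witness $W(F)$ has bounded size. So only finitely many isomorphism types of witness need be considered. By (\ref{edges}), the expected number of open witnesses of a given type is
\[
O\bigl(n^vn^{-(e(F)+2v+h)/2}\bigr)=O\bigl(n^{-(e(F)+h)/2}\bigr).
\]
The types with $h\ge1$ are therefore negligible.

If $h=0$, then $P(f)=D(f)$ for all $f$, by Lemma~\ref{wit}. The witness then consists of $e(F)$ patterns whose pairs of children are labelled by vertices. Each pattern has depth at most $t$, since $\tau$ decreases from a spine to its sides. Counting as in Lemma~\ref{count}, with weights $b_i$, gives the upper bound.

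For the lower bound, the events $\{e\in G_t\}$ are increasing, so by Harris' inequality it suffices to treat a single pair $e$. Let $X$ count the open witnesses for $e$ that have $h=0$ and a pattern of depth at most $t$. If $X\ge1$, then $e\in G_t$. Every labelling of such a pattern by distinct vertices outside $e$ gives one of these witnesses, and each witness arises from exactly $\prod_f|D(f)|!$ labelled patterns. Hence $\E X=(x_t+o(1))n^{-1/2}$.

Let $W\ne W'$ be two witnesses of this kind, and suppose that their union has $v$ vertices outside $e$. List the vertices of $W$ in the order in which they are seen, and then the remaining vertices of $W'$ in the order in which they are seen. Every vertex outside $e$ has two earlier neighbours, so the union has at least $2v+1$ edges.

Each of these edges is the spine of a book of $W$ or $W'$. Some edge is the spine of two different books, since otherwise following sides from $e$ would give $W=W'$. Together the two witnesses thus contain at least $2v+2$ books. There are boundedly many types of union, so $\E[X(X-1)]=O(n^{-1})$. Finally,
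\[
\Pr[X\ge1]\ge\E X-\tfrac12\E[X(X-1)]=(x_t+o(1))n^{-1/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Fix $t\ge1$ and $K>0$. As $n\to\infty$, the following hold in probability.
\begin{enumerate}
\item $e(G_t)/n^{3/2}\to x_t/2$.
\item The proportion of pairs with codegree less than $K$ in $G_t$ tends to $\Pr[\Po(x_t^2)<K]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, apply Proposition~\ref{local} to graphs with one or two edges, and use Chebyshev's inequality.

For the second, fix disjoint pairs $e,e'$. Let $Z,Z'$ be their numbers of common neighbours outside $e\cup e'$. W.h.p.\ these are their codegrees. The joint factorial moment of $(Z,Z')$ of order $(i,j)$ is a sum of terms $\Pr[F\subseteq G_t]$, in which $F$ is bipartite with $2(i+j)$ edges. In $(1+o(1))n^{i+j}$ terms the $i+j$ common neighbours are distinct, and there are $O(n^{i+j-1})$ other terms. By Proposition~\ref{local}, the moment tends to $x_t^{2(i+j)}$.

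So $Z$ and $Z'$ converge to independent copies of $\Po(x_t^2)$. The proportion in question therefore has the stated limiting mean, and its variance tends to zero.
\end{proof}

\begin{lemma}\label{small}
Suppose that $y>0$ and $\Phi(y)<y$. There is a constant $B$ such that the following hold with $M=\lceil B\log n\rceil$.
\begin{enumerate}
\item W.h.p.\ $e(W(f))\le M$ for every $f\in G_\infty$.
\item The expected number of pairs that have an open witness with at most $M$ edges is at most $(y/2+o(1))n^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we can choose $\beta_i>b_i$ and $s>1$ with $\Psi(\sqrt s\,y)\le y$. By (\ref{Y}), $Y(1)\le Y(s)\le y$. Put $B=6/\log s$.

Suppose that some $f\in G_\infty$ has $e(W(f))>M$, and choose such an $f$ with $\tau(f)$ minimal. The canonical witnesses of the sides of its book have at most $M$ edges each. Therefore
\[
M<e(W(f))\le2kM+1.
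\]
There are $O(\log^2n)$ pairs $(v,h)$ for which $m=2v+h+1$ lies in this range. For large $n$ we have $n^{-1/4}\le s^{-1/2}$, so for each of them (\ref{omega}) gives
\[
\omega(v,h)\le y\,s^{-(m-1)/2}\le y\,s^{-M/2}\le y\,n^{-3}.
\]
A union bound over $(v,h)$ and over the $\binom n2$ choices of $f$ proves the first statement.

By Lemma~\ref{count}, a fixed pair has an open witness with at most $M$ edges with probability at most
\[
n^{-1/2}\sum_{h\ge0}\bigl(M^Cn^{-1/2}\bigr)^hY(1)^{h+1}\le(y+o(1))n^{-1/2}.
\]
This proves the second statement.
\end{proof}

For the last lemma, let $V$ be a set of $N$ vertices. Call a graph \emph{$K$-rich on $V$} if for each $u\in V$ at most $N/10$ vertices $w\in V\setminus\{u\}$ have fewer than $K$ common neighbours with $u$.

\begin{lemma}\label{boost}
Let $\Gamma$ be a graph on $V$ with minimum degree at least $0.9N-1$. Suppose that $q\le1/100$ and $Nq^2\ge100$. Form $\Gamma_q$ by keeping each edge of $\Gamma$ independently with probability $q$. With probability $1-e^{-\Omega(\sqrt N)}$, uniformly in $\Gamma$ and $q$, the following hold.
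\begin{enumerate}
\item $\Gamma_q$ is $(Nq^2/4)$-rich on $V$.
\item If $q=1/100$, then every pair in $V$ has codegree at least $Nq^2/4$ in $\Gamma_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two vertices have at least $0.8N-2$ common neighbours in $\Gamma$. The second statement follows from the Chernoff bound and a union bound.

For the first, fix $u$ and expose its neighbourhood $S$ in $\Gamma_q$. Since $Nq\ge10\sqrt N$, with probability $1-e^{-\Omega(\sqrt N)}$ we have $|S|\le2Nq\le N/50$, and every $w\neq u$ has at least $Nq/2$ $\Gamma$-neighbours in $S$.

Condition on such an $S$. For the vertices $w\notin S\cup\{u\}$, the numbers of $\Gamma_q$-neighbours in $S$ are independent binomial variables, with means at least $Nq^2/2\ge50$. Each is less than $Nq^2/4$ with probability at most $e^{-50/8}<1/100$. With probability $1-e^{-\Omega(N)}$, this happens for at most $N/50$ of these vertices. Counting the vertices of $S$ as exceptions too, we have at most $N/25$ exceptions. A union bound over $u$ completes the proof.
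\end{proof}

\section{Putting it all together}\label{together}

We now prove Theorem~\ref{main}. In the subcritical case, Lemma~\ref{small} and Markov's inequality show that $e(G_\infty)\le n^{3/2}\log n$ w.h.p. So the process does not propagate.

Suppose that the process is supercritical. The ratio $\Phi(x)/x$ tends to infinity as $x\to0$ and as $x\to\infty$. We can therefore fix $\delta\in(0,1)$ such that $(1-\delta)\Phi(x)>x$ for all $x>0$.

We expose the open books in independent \emph{layers}. A book with $i$ pages is open in layer $0$ with probability $(1-\delta)p_i$, and in layer $j\ge1$ with probability $\delta2^{-j}p_i$. These probabilities sum to $p_i$. So the layers can be coupled with the process in such a way that a book open in some layer is open. Set
\[
\eta=\min\Bigl\{1,\frac{\delta b_k}{4k^k}\Bigr\},\qquad L=100k,\qquad K_0=\frac{128L}{\eta^2}.
\]

\paragraph{The first rounds.}
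Layer $0$ defines a supercritical book process, so its sequence $x_t$ tends to infinity. By Corollary~\ref{cor}, there is a constant $t_0$ such that w.h.p.\ its graph $H_0$ after $t_0$ rounds has at most $n^2/1000$ ordered pairs of codegree less than $K_0$.

Discard each vertex that is the first entry of more than $n/20$ of these pairs. At most $n/50$ vertices are discarded. The remaining set $V$ has size $N\ge n/2$, and $H_0$ is $K_0$-rich on $V$.

For $j\ge1$, let $H_j$ be obtained from $H_{j-1}$ by one round that uses only layer $j$. Then $H_j\subseteq G_{t_0+j}$. Given $H_{j-1}$, different pairs are added independently.

\paragraph{Growth of the codegrees.}
Define
\[
q_j=\min\Bigl\{\eta\,2^{-j}K_{j-1}^k\,n^{-1/2},\ \frac1{100}\Bigr\},\qquad K_j=\frac{nq_j^2}8,
\]
and let $J$ be the first $j$ with $q_j=1/100$. For $1\le j<J$ we have $K_j=\eta^24^{-j}K_{j-1}^{2k}/8$. Hence
\[
\frac{\log K_j}{(2k)^j}\ge\log K_0-\sum_{i\ge1}2^{-i}\Bigl(i\log4+\log\frac8{\eta^2}\Bigr)=\log L .
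\]
Thus $K_j\ge L^{(2k)^j}\ge100k$ for $0\le j<J$. Since also $K_j\le n$ for large $n$, we obtain
\begin{equation}\label{J}
J\le\frac{\log\log n}{\log(2k)}+1,\qquad 2^J\le2\log n .
\end{equation}

Let $1\le j\le J$, and suppose that $H_{j-1}$ is $K_{j-1}$-rich on $V$. Let $\Gamma$ consist of the pairs in $V$ with codegree at least $K_{j-1}$ in $H_{j-1}$. Each such pair is the spine of at least $(K_{j-1}/k)^k$ books with $k$ pages and all sides in $H_{j-1}$.

For large $n$ we have $p_k\ge\frac12b_kn^{-1/2}$. Using $1-e^{-a}\ge\frac12\min\{a,1\}$, we see that with probability at least $q_j$ one of these books is open in layer $j$. So, conditionally on the earlier layers, $H_j$ can be coupled to contain $\Gamma_{q_j}$.

The hypotheses of Lemma~\ref{boost} hold, since $Nq_j^2\ge4K_j\ge100$. It follows that $H_j$ is $K_j$-rich on $V$, except with probability $e^{-\Omega(\sqrt n)}$. By induction and the second part of that lemma, w.h.p.\ every pair in $V$ has codegree $\Omega(n)$ in $H_J$.

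\paragraph{The last five rounds.}
By (\ref{J}), in each of the layers $J+1,\dots,J+5$, a book with $0$ or $k$ pages is open with probability $\Omega(n^{-1/2}/\log n)$. A pair of codegree $K\ge k$ is the spine of $\Omega(K)$ books with $k$ pages and all sides present. The Chernoff bound and union bounds now show that each of the following steps succeeds w.h.p.
\begin{enumerate}
\item Every pair in $V$ is added, so $V$ becomes a clique.
\item Every $w\notin V$ gains $\Omega(\sqrt n/\log n)$ neighbours in $V$, through books without pages.
\item Each pair $wu$ with $w\notin V$ and $u\in V$ now has codegree $\Omega(\sqrt n/\log n)$. It is added with probability $\Omega(1/\log^2n)$. So every $w\notin V$ has $\Omega(n/\log^2n)$ neighbours in $V$.
\item These pairs now have codegree $\Omega(n/\log^2n)$, and all of them are added.
\item All remaining pairs have codegree at least $N$, and all of them are added.
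\end{enumerate}
Thus $G_{t_0+J+5}$ is complete w.h.p.

Finally, the process defined by (\ref{lag}) is subcritical for $c<c_r$ and supercritical for $c>c_r$. The probability of propagation is nondecreasing in $p$, so the statement about the $r$-generalized triadic process follows.\qed

\section{Proof of Theorem 2.2}

The polynomial $\Phi$ is strictly convex, satisfies $\Phi(0)>0$, and lies below the diagonal somewhere. Hence $\Phi(y)<y$ for every $y$ slightly larger than $x_*$. For any such $y$, Lemma~\ref{small} and (\ref{size}) show that w.h.p.\ $\tau(f)\le M=O(\log n)$ for all $f\in G_\infty$. This is the bound on the number of rounds.

Let $X$ be the number of pairs that have an open witness with at most $M$ edges. W.h.p.\ $e(G_\infty)\le X$. Fix $t$. For large $n$, (\ref{size}) implies that $e(G_t)\le X$ always holds. By Proposition~\ref{local} and Lemma~\ref{small},
\[
\E[X-e(G_t)]\le\Bigl(\frac{y-x_t}2+o(1)\Bigr)n^{3/2}.
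\]
Markov's inequality gives, for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\Pr\bigl[e(G_\infty)-e(G_t)>\varepsilon n^{3/2}\bigr]\le\frac{y-x_t}{2\varepsilon}.
\]
By Corollary~\ref{cor}, $e(G_t)/n^{3/2}\to x_t/2$ in probability. Letting $y\downarrow x_*$ and $t\to\infty$ proves the theorem.\qed

\section{Proof of Theorem 2.3}

The upper bound follows from Section~\ref{together} and (\ref{J}).

For the lower bound, fix $\beta_i>b_i$ and put $y=2\beta_0$. For a sufficiently small constant $s\in(0,1)$ we have $\Psi(\sqrt s\,y)\le y$, and so $Y(s)\le y$ by (\ref{Y}). Let $t$ be the largest integer with
\[
(2k)^t\le\frac{\log n}{4\log(1/s)} .
\]
Then $t=\log\log n/\log(2k)-O(1)$.

By (\ref{size}), an edge of $G_t$ has an open witness with fewer than $(2k)^t$ edges. Such a witness has $s^{-v}\le n^{1/4}$. Summing (\ref{omega}) over the $O(\log^2n)$ possible pairs $(v,h)$, we find that a fixed pair $e$ satisfies
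\[
\Pr[e\in G_t]=O(n^{-1/4}\log^2n)=o(1).
\]
So w.h.p.\ $G_t$ is not complete.\qed

\section{Further discussions and open problems}

Our results do not cover $c=c_r$, where the graph of $\Phi$ is tangent to the diagonal. For $r\ge4$ it remains to find the width of the critical window and the probability of propagation inside it.

One can also attach a single trial to each $r$-set $e\cup Z$, so that the process is driven by a random $r$-uniform hypergraph. For $r=3$ this changes nothing, since a triple that spans two edges has only one missing pair. For $r\ge4$ the two diagonals of a four-cycle can share a trial, and Lemma~\ref{count} does not apply as it stands. We expect the same threshold, but have not proved this.

Finally, suppose that a pair of codegree $j$ receives $g(j)$ trials in total, where $g$ is nondecreasing. Theorem~\ref{main} covers the case in which $g$ is a nonconstant, nonnegative combination of finitely many binomial coefficients $\binom ji$, with $g(0)>0$. The threshold constant is then
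\[
\max_{x>0}\frac{x}{\E\,g(\Po(x^2))}.
\]
For other functions $g$ the first moment of the number of witnesses need not be sharp. It would be interesting to know for which $g$ this formula remains valid.

\end{document}
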